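\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation and Setup}
\numberwithin{equation}{section}

\newcommand\G{{\mathbf G}}
\renewcommand\P{{\mathbf P}}
\DeclareMathOperator\Hyp{Hyp}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rank{rank}

\title{A short proof of generic Torelli for linear sections of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

A hypersurface $X\subset\P^r$ of degree $d$ carries a family of smaller
hypersurfaces, one in each $m$-plane $\Lambda\not\subset X$. Recording the
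projective equivalence class of $X\cap\Lambda\subset\Lambda$ gives the
{\sl moduli map}
\[
  \mu_m:\G(m,r)\dashrightarrow\Hyp(d,m),
\]
whose target parametrizes such classes of degree $d$ hypersurfaces in $\P^m$.

Most work on $\mu_m$ concerns its rank or its degree. The rank is studied in
\cite{vOV} for hyperplane sections of a general $X$, and in \cite{HMP,PRT}
for an arbitrary smooth $X$. Degrees are computed in \cite{CL,LPST,LPT}, in
cases where source and target have equal dimension. Our subject is a third
matter, whether a section remembers the plane that cut it. Patel proved the
following generic Torelli theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Patel}}]\label{theorem:main}
If $X\subset\P^r$ is a general hypersurface of degree $d>2r+1$, then $\mu_m$
is generically injective for every $1\le m\le r$.
\end{theorem}

The argument in \cite{Patel}, the only earlier one known to us, reduces to
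$m=1$. It then proves a versality theorem at the lines meeting $X$ in the
fewest points, resolves $\mu_1$ near those lines, and uses stable reduction to
compute a fiber over the boundary of $\overline{\mathcal M}_{0,d}$.

We replace all of this by one dimension count, which treats every $m$ at once
and works in any characteristic. If $F$ is the equation of $X$, two equivalent
sections amount to an identity $F\circ A=F\circ B$, where $A$ and $B$ are
linear parametrizations of the two planes. This identity is linear in $F$, and
two easy estimates on its rank give the following stronger statement.

\begin{theorem}\label{theorem:count}
Let $1\le m<r$, and suppose that
\begin{equation}\label{eq:hypothesis}
  \binom{d+m-1}{m}\ge(m+1)(r+1).
\end{equation}
Let $X\subset\P^r$ be a general hypersurface of degree $d$, and let $\Lambda$
be a general $m$-plane. Then no $m$-plane $\Lambda'\ne\Lambda$ has
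$X\cap\Lambda'$ projectively equivalent to $X\cap\Lambda$.
\end{theorem}

Both theorems are proved in full in Section~\ref{section:count}.

In \cite[Remark 1.5]{Patel} it is observed that Theorem~\ref{theorem:main}
misses some cases with $\dim\G(m,r)<\dim\Hyp(d,m)$. For $d\ge3$ this inequality
reads $\binom{d+m}{m}>(m+1)(r+1)$. As a supplement, which plays no part in the
proof of Theorem~\ref{theorem:main}, we refine the count in
Section~\ref{section:refinement} to cover all of these cases except cubics.

\begin{theorem}\label{theorem:refinement}
Let $1\le m<r$ and $d\ge4$. The conclusion of Theorem~\ref{theorem:count}
holds whenever $\binom{d+m}{m}>(m+1)(r+1)$.
\end{theorem}

\begin{remark}
Comparing the number of linear substitutions with the number of conditions each
imposes on a form is a classical idea. Matsumura and Monsky \cite{MM} use it to
study automorphisms of a general hypersurface. The argument closest to ours is
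an infinitesimal one, by which Faro and Gounelas \cite[Section 3]{FG} show that
$\mu_{r-1}$ is unramified at every smooth section of a general $X$, for
$r\ge3$ and $d\ge4$. They too bound a rank from below using the multiples of a
linear form, and for quartic surfaces they too gain a dimension because the
rank drops only on a proper closed set. We use no result from these papers or
from \cite{Patel}.
\end{remark}

\begin{remark}
The methods of \cite{Patel} also yield a monodromy theorem and a formula for
$\deg\mu_1$ when $d=2r+1$. We do not reprove those separate results.
\end{remark}

\subsection{Conventions}
The ground field $k$ is algebraically closed, of any characteristic.
Intersections are scheme-theoretic. A map is {\sl generically injective} if it
is injective on a dense open set.

\section{Counting pairs of equivalent sections}\label{section:count}

\begin{notation}\label{notation}
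Fix $1\le m<r$ and $d\ge1$.
\begin{enumerate}
\item $S$ is the vector space of degree $d$ forms on $k^{r+1}$, and $R_e$ is
  the vector space of degree $e$ forms on $k^{m+1}$.
\item $M=\Hom(k^{m+1},k^{r+1})$, and $n=\dim M=(m+1)(r+1)$. Thus
  \eqref{eq:hypothesis} says that $\dim R_{d-1}\ge n$.
\item $T\subset M\times M$ is the open set of pairs of injective maps with
  different images.
\item For any $(A,B)\in M\times M$, we define the linear map
  \[
    \rho_{A,B}:S\longrightarrow R_d,\qquad F\longmapsto F\circ A-F\circ B.
  \]
\end{enumerate}
\end{notation}

\subsection{Two rank estimates}

\begin{lemma}\label{lemma:rank}
\leavevmode
\begin{enumerate}
\item For every $(A,B)\in T$ we have $\rank\rho_{A,B}\ge\dim R_{d-1}$.
\item For $(A,B)$ outside a proper closed subset $Z\subset M\times M$, the map
  $\rho_{A,B}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a linear form $x$ on $k^{r+1}$ with $x\circ B=0$ and
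$x\circ A\ne0$. For any form $G$ of degree $d-1$,
\[
  \rho_{A,B}(xG)=(x\circ A)(G\circ A).
\]
Since $A$ is injective, $G\circ A$ runs through all of $R_{d-1}$. So the image
of $\rho_{A,B}$ contains $(x\circ A)R_{d-1}$.

(2) Surjectivity is an open condition on $(A,B)\in M\times M$, and it holds
when $A$ is injective and $B=0$.
\end{proof}

\subsection{The count and the proof of Theorem~\ref{theorem:main}}

\begin{proof}[Proof of Theorem~\ref{theorem:count}]
Consider the incidence correspondence
\[
  I=\{(F,A,B)\in S\times T \mid F\circ A=F\circ B\}.
\]
Its fiber over $(A,B)\in T$ is the kernel of $\rho_{A,B}$. By
Lemma~\ref{lemma:rank} and \eqref{eq:hypothesis}:
\begin{itemize}
\item over $T\setminus Z$, which has dimension $2n$, the fibers have
  codimension $\dim R_d\ge n+1$ in $S$;
\item over $T\cap Z$, which has dimension at most $2n-1$, the fibers have
  codimension at least $\dim R_{d-1}\ge n$ in $S$.
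\end{itemize}
Therefore
\begin{equation}\label{eq:dimension}
  \dim I\le\dim S+n-1<\dim(S\times M).
\end{equation}

It follows that some nonzero polynomial $\Delta(F,A)$ on $S\times M$ vanishes
whenever $(F,A,B)\in I$ for some $B$. Let $X=\{F=0\}$ be general, so that
$\Delta(F,-)$ is not identically zero. The injective maps $A$ with
$\Delta(F,A)\neq0$ are then open and dense in $M$, so a general $m$-plane
$\Lambda$ is parametrized by one of them.

Suppose that $\Lambda'\ne\Lambda$ has a projectively equivalent section.
Composing $A$ with the equivalence gives a parametrization $B$ of $\Lambda'$
with $F\circ A=c\,(F\circ B)$ for some $c\in k^\times$. After multiplying $B$
by a $d$-th root of $c$, we have $(F,A,B)\in I$. This contradicts
$\Delta(F,A)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $m=r$ the Grassmannian is a point. For each of the finitely many $m$ with
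$1\le m<r$, the assumption $d\ge2r+2$ gives
\[
  \frac1{m+1}\binom{d+m-1}{m}
  =\frac d2\cdot\frac{d+1}3\cdots\frac{d+m-1}{m+1}
  \ \ge\ \frac d2\ \ge\ r+1,
\]
so Theorem~\ref{theorem:count} applies.
\end{proof}

\section{A refinement in degree at least four}\label{section:refinement}

We keep Notation~\ref{notation}. Let $h(u)=\binom{d+u-1}{d}$ be the dimension
of the space of degree $d$ forms in $u$ variables, so that $h(0)=0$ and
$h(m+1)=\dim R_d$. The next two lemmas sharpen the two parts of
Lemma~\ref{lemma:rank}.

\subsection{Where the rank drops}

\begin{lemma}\label{lemma:subspace}
Let $(A,B)\in T$, and suppose $\rho_{A,B}$ is not surjective. Then there is a
subspace $U\subset k^{m+1}$, of dimension $u$ with $1\le u\le m$, such that
$A(U)=B(U)$ and $\rank\rho_{A,B}\ge h(m+1)-h(u)$.
\end{lemma}

\begin{proof}
Let $L\subset R_1$ be the vector space of linear forms $y$ for which $yR_{d-1}$
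lies in the image of $\rho_{A,B}$, and let $U$ be their common zero locus. The
image contains every degree $d$ form vanishing on $U$. This gives the bound on
the rank, and shows that $U\ne0$.

Since $A$ and $B$ are injective, the identity
\[
  \rho_{A,B}(xG)=(x\circ A)(G\circ A)-(x\circ B)(G\circ B)
\]
shows that a linear form $x$ has $x\circ A\in L$ if and only if
$x\circ B\in L$. So the same linear forms vanish on $A(U)$ and on $B(U)$, and
these subspaces coincide. Finally, $u\le m$ because $A$ and $B$ have different
images.
\end{proof}

\begin{lemma}\label{lemma:strata}
Fix $1\le u\le m$. Consider the pairs $(A,B)\in T$ such that $\rho_{A,B}$ is
not surjective and $A(U)=B(U)$ for some $u$-dimensional subspace $U$. They lie
in a closed set $Z_u\subset T$ of dimension at most $2n-u(r-m)-1$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of triples $(U,A,B)$ with $\dim U=u$, with $A$
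injective, and with $B\in M$ any map satisfying $B(U)\subset A(U)$. It is a
vector bundle over the space of pairs $(U,A)$, so it is irreducible of
dimension
\[
  u(m+1-u)+n+u^2+(m+1-u)(r+1)=2n-u(r-m).
\]
Along the zero section $B=0$, the map $\rho_{A,B}$ is surjective. Hence
surjectivity fails only on a proper closed subset of $Y$. Project this subset
to $M\times M$, take the closure, and intersect with $T$.
\end{proof}

\subsection{The refined count}

\begin{proof}[Proof of Theorem~\ref{theorem:refinement}]
It suffices to prove \eqref{eq:dimension}, since the rest of the proof of
Theorem~\ref{theorem:count} uses nothing else. Our hypothesis is $h(m+1)>n$,
so the part of $I$ where $\rho_{A,B}$ is surjective has dimension at most
$\dim S+n-1$.

By Lemmas \ref{lemma:subspace} and \ref{lemma:strata}, the rest of $I$ is
covered by the sets $I_u$, $1\le u\le m$, where $I_u$ is the preimage of the
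open subset of $Z_u$ on which $\rank\rho_{A,B}\ge h(m+1)-h(u)$. We have
\[
  \dim I_u\le\dim S+n-1-\phi(u),
  \qquad\text{where}\quad \phi(u)=h(m+1)-h(u)+u(r-m)-n.
\]
So we must show that $\phi(u)\ge0$. The differences
$h(u+1)-h(u)=\binom{d+u-1}{d-1}$ increase with $u$, so $\phi$ is concave. As
$\phi(0)>0$, it is enough to check $u=m$.

Put $b=\binom{d+m-1}{m}$. Then $\phi(m)=b-(r+1)-m(m+1)$, and the hypothesis
reads $r+1<\frac{b(d+m)}{d(m+1)}$. Since $d\ge4$, we have $b\ge\binom{m+3}{3}$
and $\frac{d-1}{d}\ge\frac34$. Therefore
\begin{align*}
  \phi(m)&>b\cdot\frac{d-1}{d}\cdot\frac{m}{m+1}-m(m+1)\\
  &\ge\frac{m(m+2)(m+3)}8-m(m+1)
  =\frac{(m-2)(m^2-m-4)}8-1.
\end{align*}
The last expression is at least $-1$ for every integer $m\ge1$. As $\phi(m)$ is
an integer, $\phi(m)\ge0$.
\end{proof}

\begin{example}
Taking $(d,m,r)=(4,2,3)$, we find that the plane sections of a general quartic
surface map generically injectively to $\mathcal M_3$. One dimension higher, at
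$(4,2,4)$, the inequality in Theorem~\ref{theorem:refinement} becomes an
equality, and over $\mathbf C$ the map $\mu_2$ has degree $510720$ \cite{LPT}.
So the inequality must be strict.
\end{example}

\section{Further questions}

Does Theorem~\ref{theorem:refinement} hold for cubics? For $d=3$ one has
$\phi(m)<0$, so our count does not decide this. The first case to consider is
that of hyperplane sections of a cubic fourfold.

The count also gives no way to recognize the hypersurfaces to which
Theorem~\ref{theorem:main} applies. A nontrivial projective automorphism of $X$
prevents generic injectivity for $1\le m<r$. For smooth $X$ of degree $d>2r+1$
in characteristic zero, is this the only obstruction?

\end{document}
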